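\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Ls}{L^{\mathrm{sing}}_\lambda}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Gaudin models for $\gl(m|n)$ with arbitrary polynomial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\gl(m|n)$ Gaudin model on a product of arbitrary polynomial modules and copies of the defining representation, at generic positions. Under explicit conditions on the singular weight, one copy suffices for a single quadratic Hamiltonian to have simple spectrum, and $m^2+mn+n^2$ copies suffice for the Bethe ansatz to be complete, for every Dynkin diagram. Both statements fail if no condition is put on the weight.
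\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Mukhin, Vicedo and Young \cite{MVY} set up the Bethe ansatz for the Gaudin model of $\gl(m|n)$. Their main result, \cite[Theorem 5.2]{MVY}, concerns tensor powers of the defining representation $V=\C^{m|n}$ at generic positions. It has two conclusions: the quadratic Hamiltonians have simple joint spectrum on singular vectors, and the Bethe vectors form a basis of singular vectors. Earlier results of this kind in the even case are in \cite{ScV,MV2}.

Neither conclusion holds for all polynomial modules. For two sites the Hamiltonians are scalars on each singular weight space, and already for $\gl(3)$ the Bethe equations can have too few solutions \cite{MV3}. Later work has therefore changed the question. Building on \cite{MTV}, Cheong and Lam \cite{CL} proved for all polynomial modules that the algebra of \emph{all higher} Hamiltonians generically has simple spectrum, and they described it by differential operators in place of Bethe roots. See \cite{CCL} for unitarizable modules and \cite{Lu} for $\gl(1|1)$.

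Here we keep the quadratic Hamiltonians and the original Bethe equations. We consider
\[
L=M\otimes V^{\otimes r},
\]
where $M$ is any tensor product of irreducible polynomial modules, and prove both conclusions with $r$ independent of $M$. Let $\Ls$ be the space of singular vectors of type $V(\la)$, and let the positions be generic.

The first result is Theorem \ref{specthm}. For $r=1$ it says that the \emph{single} Hamiltonian at the defining site has simple spectrum on $\Ls$, provided that lowering any one coordinate of the highest weight of $V(\la)$ by one gives a highest weight of $M$. For larger $r$ the condition is weaker.

The second result is Theorem \ref{compthm}. Let $\la^\circ$ be the part of the diagram $\la$ in the square of side $m+n$; it has at most $m^2+mn+n^2$ boxes. If $V(\la)$ occurs in $M\otimes V(\la^\circ)\otimes V^{\otimes(r-|\la^\circ|)}$, then for every Dynkin diagram the Bethe vectors form an orthogonal basis of $\Ls$, and the joint spectrum is simple. For trivial $M$ the condition always holds, and we recover the theorem of \cite{MVY} in each weight. We also prove that completeness for $M$ at a \emph{single} constituent $V(\nu)$ with $\nu\subset\la$ implies completeness for $L$ at $\la$.

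One would like to have these statements for all weights, or with another module in the role of $V$. Section \ref{exsec} shows that the first is impossible, and that the second is impossible for completeness: $V$ is the only nontrivial polynomial module whose tensor powers have a complete Bethe ansatz for all $m$, $n$ and all Dynkin diagrams. We do not claim that our conditions on $\la$ are necessary, or that the number $m^2+mn+n^2$ is optimal.

We describe eigenvectors by spaces of polynomials, as in \cite{MV1,MTV}. As the defining sites move, these spaces sweep out a projective variety. A collision of Bethe roots, or a coincidence of eigenvalues, produces a function without poles on this variety, and so a constant. We exclude such constants by showing that every irreducible component reaches every part of the boundary allowed by the Littlewood--Richardson rule (Theorem \ref{supp}). The proofs use the reality theorem of \cite{MTV}, its consequence for curves \cite{Le}, and the universal Pl\"ucker coordinates of \cite{KP}.

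Section \ref{backsec} fixes notation and Section \ref{hamsec} recalls the model. Section \ref{basec} relates Bethe vectors to spaces of polynomials. The main theorems are proved in Section \ref{mainsec}, and the counterexamples are in Section \ref{exsec}.

\section{Background}\label{backsec}

\subsection{Conventions on $\gl(m|n)$}
We follow \cite{MVY}; see also \cite{CW}. Fix a homogeneous basis $e_1,\dots,e_{m+n}$ of $V$, with parities in any order. Put $\sigma_a=1$ if $e_a$ is even and $\sigma_a=-1$ if it is odd. This order is the choice of Dynkin diagram, and we allow $e_1$ to be odd. We have $(\eps_a,\eps_b)=\sigma_a\delta_{ab}$, simple roots $\alpha_a=\eps_a-\eps_{a+1}$, and generators $E_a=E_{a,a+1}$, $F_a=E_{a+1,a}$. The element $[E_a,F_a]$ acts in weight $\xi$ by $\sigma_a(\xi,\alpha_a)$.

\subsection{Hook diagrams}
The irreducible polynomial modules $V(\mu)$ are labelled by hook partitions, that is, by diagrams $\mu$ not containing the box $(m+1,n+1)$. Their tensor products decompose by the Littlewood--Richardson rule. Put $\mu^{[0]}=\mu$, and obtain $\mu^{[a]}$ from $\mu^{[a-1]}$ by deleting the first row if $\sigma_a=1$ and the first column if $\sigma_a=-1$. The highest weight of $V(\mu)$ is
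\[
\bar\mu=\sum_a\big(|\mu^{[a-1]}|-|\mu^{[a]}|\big)\eps_a .
\]
We take highest weight vectors to be even, and write $\mu'$ for the conjugate diagram.

\subsection{Spaces of polynomials}\label{polysec}
A $d$-dimensional space $W\subset\C[x]$ has \emph{diagram} $\la$ if the degrees of its elements are $p_i=\la_i+d-i$, $1\le i\le d$. The other non-negative integers are the \emph{gaps} $q_j=d+j-1-\la'_j$, $j\ge1$. These spaces form an affine cell $\Omega^\la$: for any $x_0\in\C$, each has a unique basis
\begin{equation}\label{basis}
f_i=(x-x_0)^{p_i}+\sum_{j\le\la_i}c_{ij}(x-x_0)^{q_j}.
\end{equation}
We say $W$ has \emph{ramification} $\mu$ at $z$ if the vanishing orders of its elements at $z$ are $\mu_i+d-i$. The monic Wronskian $\Wr W$ has degree $|\la|$ and order $|\mu|$ at $z$. Let $D_W$ be the monic differential operator of order $d$ with kernel $W$.

If $\la\ne\emptyset$, the \emph{row deletion} of $W$ is the hyperplane $\{f\in W:\deg f<p_1\}$ and the \emph{column deletion} is $W+\C x^{q_1}$. If $\la=\emptyset$ we let both be $W$. For a hook partition $\la$, define $W^{[a]}$ by the same recursion as $\la^{[a]}$, and put
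\[
Q_a=\Wr W^{[a]},\qquad 0\le a\le m+n.
\]
This is a differential form of the $Q$-systems on Young diagrams of \cite{MaV,CLV}. The space $W^{[a]}$ has diagram $\la^{[a]}$. If the ramification of $W$ at $z$ contains $\mu$, then that of $W^{[a]}$ contains $\mu^{[a]}$. If the first $a$ steps delete $i$ rows and $j$ columns and $\la^{[a]}\neq\emptyset$, then
\begin{equation}\label{Wa}
W^{[a]}=\langle f_{i+1},\dots,f_d,(x-x_0)^{q_1},\dots,(x-x_0)^{q_j}\rangle
=\langle f_{i+1},\dots,f_{\la'_{j+1}}\rangle\oplus\C[x]_{<q_{j+1}}.
\end{equation}

Replacing $W$ by $\{f:f'\in W\}$ preserves the diagram and all ramifications, and commutes with deletions. We identify the two spaces, so $d\geq2$ may be taken as large as we like. We also use \emph{duality}: the orthogonal complement in $\C[x]_{<K}$, $K$ large, for the constant pairing $\sum_j(-1)^jf^{(j)}g^{(K-1-j)}$. It conjugates the diagram and all ramifications, preserves $\Wr W$, and exchanges the two deletions.

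\subsection{Schubert varieties}
Let $\Gr$ be the Grassmannian of $d$-dimensional subspaces of $\C[x]_{<K}$. The Schubert variety $\Omega_\mu(z)\subset\Gr$ consists of the spaces whose ramification at $z$ contains $\mu$. M\"obius transformations act on $\Gr$ and extend this definition to $z=\infty$. The closure $\overline{\Omega}{}^\la=\bigcup_{\nu\subset\la}\Omega^\nu$ is the Schubert variety at $\infty$ of the diagram complementary to $\la$ in the $d\times(K-d)$ rectangle.

\begin{thm}\label{known}
Let $Z=\bigcap_s\Omega_{\mu^s}(z_s)$, with distinct $z_s\in\PP^1$.
\begin{enumerate}[\upshape(1)]
\item \cite{EH} The Wronski map from $\Gr$ to projective space is finite, and every component of $Z$ has codimension $\sum_s|\mu^s|$.
\item \cite{MTV} If the $z_s$ are real and $\dim Z=0$, then $Z$ is reduced and its points are real. In particular, a space whose Wronskian has only real roots is real.
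\item \cite{Le} If the $z_s$ are real and $\dim Z=1$, then $Z$ is smooth at its real points.\qed
\end{enumerate}
\end{thm}

\section{Gaudin Hamiltonians}\label{hamsec}
Fix hook partitions $\mu^1,\dots,\mu^k$ and $r\ge0$. Put $N=k+r$, and $\mu^s=(1)$ for $k<s\le N$. Let
\[
M=V(\mu^1)\otimes\dots\otimes V(\mu^k),\qquad L=M\otimes V^{\otimes r}.
\]
For $\bm z=(z_1,\dots,z_N)$ with distinct entries, the Hamiltonians
\[
\HH_s=\sum_{j\ne s}\frac{\sum_{a,b}\sigma_bE^{(s)}_{ab}E^{(j)}_{ba}}{z_s-z_j}
\]
commute with each other and with $\gl(m|n)$. Fix $\la$ such that $V(\la)$ occurs in $L$, and let $\Ls$ be the space of singular vectors of weight $\bar\la$.

For $\nu\subset\la$ put
\[
X_\nu=\Omega^\nu\cap\bigcap_{s\le k}\Omega_{\mu^s}(z_s),\qquad X_\la(\bm z)=\Omega^\la\cap\bigcap_{s\le N}\Omega_{\mu^s}(z_s).
\]
By Theorem \ref{known}(1), $X_\nu$ is nonempty exactly when $V(\nu)$ occurs in $M\otimes V^{\otimes r'}$, where $r'=r-|\la/\nu|\ge0$. It then has pure dimension $r'$. The set $X_\la(\bm z)$ has at most $\dim\Ls$ points, with equality for real $\bm z$. For $W\in X_\la$ define monic polynomials
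\[
y_a=Q_a\Big/\prod_{s\le k}(x-z_s)^{|\mu^{s[a]}|},\qquad 0\le a<m+n.
\]
The map $W\mapsto y_0$ from $X_\la$ to monic polynomials of degree $r$ is finite. Its fibre over $\prod_{s>k}(x-z_s)$ is $X_\la(\bm z)$.

\begin{prop}\label{eig}
Let $\bm z$ be real. Then $\Ls$ has a basis of joint eigenvectors indexed by $W\in X_\la(\bm z)$. The eigenvalue of $\HH_s$ is $\sum_{j\ne s}|\mu^s||\mu^j|/(z_s-z_j)-\rho_W(z_s)$, where $\rho_W(z)$ is the residue at $z$ of the coefficient of $\partial^{d-2}$ in $D_W$.
\end{prop}
\begin{proof}
For $\gl(d)$ this is proved in \cite{MTV}. In general, Schur--Weyl duality \cite{CW} identifies $\Ls$ with a multiplicity space in the Specht module $S^\la$, on which the numerators in $\HH_s$ act as sums of transpositions. This description does not involve $m$, $n$ or the Dynkin diagram. See also \cite{CL}.
\end{proof}

\section{Bethe ansatz}\label{basec}

\subsection{Bethe equations and weight function}
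Write $\bar\la=\sum_s\bar\mu^s-\sum_al_a\alpha_a$, so that $l_a=\deg y_a$ for $a\geq1$. Take variables $\bm t=(t_1,\dots,t_l)$ with colours $c(i)$, of which $l_a$ have colour $a$, and put $\beta_i=\alpha_{c(i)}$. The \emph{Bethe equations} are
\begin{equation}\label{BAE}
B_i(\bm t):=-\sum_{s=1}^N\frac{(\beta_i,\bar\mu^s)}{t_i-z_s}+\sum_{j\ne i}\frac{(\beta_i,\beta_j)}{t_i-t_j}=0,\qquad 1\le i\le l.
\end{equation}
A solution is \emph{regular} if the $t_i$ and $z_s$ are all distinct. Solutions are \emph{equivalent} if they differ by an element of the group $\Sigma$ of colour-preserving permutations.

Let $\bm n$ run over the ways to arrange $1,\dots,l$ into $N$ possibly empty words, one for each site. A word $(i_1,\dots,i_p)$ at site $s$ contributes the operator $F^{(s)}_{c(i_1)}\cdots F^{(s)}_{c(i_p)}$ and the function
\[
\big((t_{i_1}-t_{i_2})\cdots(t_{i_{p-1}}-t_{i_p})(t_{i_p}-z_s)\big)^{-1}.
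\]
Let $F_{\bm n}$ and $\omega_{\bm n}(\bm t)$ be the products of these over $s=1,\dots,N$. For an arrangement or an element of $\Sigma$, let $\sgn$ be the sign of the permutation it induces on the indices $i$ with $F_{c(i)}$ odd. With $v$ the product of the highest weight vectors, the \emph{weight function} is
\[
w(\bm t)=\sum_{\bm n}\sgn(\bm n)\,\omega_{\bm n}(\bm t)F_{\bm n}v .
\]
Its value at a solution of \eqref{BAE} is the \emph{Bethe vector}. It lies in $\Ls$ and, if nonzero, is a joint eigenvector of the $\HH_s$ \cite[Theorems 4.3 and 5.3]{MVY}. We call the Bethe ansatz \emph{complete for $L$ at $\la$} if, for generic $\bm z$, the Bethe vectors of regular solutions span $\Ls$.

\subsection{Independence of Bethe vectors}
Let $\langle\,,\rangle$ be the tensor Shapovalov form, for which $E_a^{(s)}$ is adjoint to $F_a^{(s)}$. The next proposition extends results of \cite{MV2,V1,V2} from the even case and follows the ideas of \cite{V1,V2}. A norm formula for supersymmetric XXX chains is in \cite{HLPRS}.

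\begin{prop}\label{indep}
The Bethe vectors of pairwise inequivalent isolated regular solutions are mutually orthogonal and linearly independent.
\end{prop}
\begin{proof}
Treat the sites as extra indices, with $t_s=u_s=z_s$. Put $a_{is}=(\beta_i,\bar\mu^s)$ and $a_{ij}=-(\beta_i,\beta_j)$.

Fix an assignment of the variables to sites, and apply $E_a^{(s)}$ to the corresponding part of $w(\bm u)$. This removes an index $i$ of colour $a$ from site $s$. Suppose that the remaining word is $(j_1,\dots,j_p)$, with $j_{p+1}:=s$, and that $i$ stood after $j_q$. Up to $\sigma_a$ and the sign for moving $i$ to the front, the coefficient is
\[
\Big(\frac1{u_{j_q}-u_i}+\frac1{u_i-u_{j_{q+1}}}\Big)\sum_{h=q+1}^{p+1}a_{ij_h},
\]
where the first fraction is absent for $q=0$. The sum over $q$ telescopes to $\sum_{h=1}^{p+1}a_{ij_h}/(u_i-u_{j_h})$, as in \cite[Theorem 4.3]{MVY}. Iterating gives
\[
\langle \sgn(\bm n)F_{\bm n}v,w(\bm u)\rangle=\pm\sum_{\pi\in\Sigma}\sgn(\pi)\prod_i\sum_{j\succ i}\frac{a_{ij}}{u_{\pi i}-u_{\pi j}}.
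\]
Here $\pm=\prod_i\sigma_{c(i)}$, and $j\succ i$ means that $j$ is a later letter in the word of $i$, or its site.

Expanding the product gives a sum over forests $\tau:i\mapsto\tau(i)\succ i$ rooted at the sites. For fixed $\tau$, the sum of $\omega_{\bm n}(\bm t)$ over the compatible $\bm n$ is $\prod_i(t_i-t_{\tau(i)})^{-1}$. This follows by induction, since the sum over the positions of a leaf telescopes. The matrix-tree theorem now gives
\begin{equation}\label{scalar}
\langle w(\bm t),w(\bm u)\rangle=\pm\sum_{\pi\in\Sigma}\sgn(\pi)\det J(\bm t,\pi\bm u),
\end{equation}
where $J_{ij}=-b_{ij}$ for $i\ne j$, $J_{ii}=\sum_{j\ne i}b_{ij}$ (sites included), and $b_{ij}=a_{ij}/((t_i-t_j)(u_i-u_j))$. Directly from this definition,
\begin{equation}\label{JB}
J(\bm t,\bm u)(\bm t-\bm u)=B(\bm t)-B(\bm u).
\end{equation}

Let $\bm t$ be an isolated regular solution, and let $A$ be the local ring at $\bm u=\bm t$ modulo the $B_i(\bm u)$. If $\bm t'$ is a regular solution and $\bm t'\ne\pi\bm t$, then some entry of $\bm t'-\pi\bm u$ is a unit of $A$. So $\det J(\bm t',\pi\bm u)=0$ in $A$, by \eqref{JB} and Cramer's rule. On the other hand, $J(\bm t,\bm u)$ expresses the regular sequence $B(\bm u)$ in terms of $\bm u-\bm t$. Its determinant therefore generates the socle of $A$, by Wiebe's theorem \cite[\S2.3]{BH}. By \eqref{scalar}, $\langle w(\bm t'),w(\bm u)\rangle$ is zero in $A$ if $\bm t'$ is not equivalent to $\bm t$, and nonzero if $\bm t'=\bm t$. Both claims follow.
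\end{proof}

\subsection{Solutions and spaces of polynomials}
Let $W,U,U'$ be spaces of functions such that each of $W$ and $U'$ contains $U$, or is contained in $U$, with codimension one. Put $\sigma=\dim W-\dim U$ and $\sigma'=\dim U-\dim U'$. At a simple zero $t$ of $\Wr U$ which is not a zero of the other two Wronskians,
\begin{equation}\label{star}
\sigma\frac{(\Wr W)'}{\Wr W}+\sigma'\frac{(\Wr U')'}{\Wr U'}=\frac{\sigma+\sigma'}2\,\frac{(\Wr U)''}{(\Wr U)'}.
\end{equation}
This follows from the identity $\Wr(\Wr(A,f),\Wr(A,g))=\Wr(A)\Wr(A,f,g)$. If $\sigma=\sigma'$, the identity writes $\Wr W\cdot\Wr U'$ as the Wronskian of $\Wr U$ and another function. If $\sigma=-\sigma'$, it shows that $\Wr U$ divides $\Wr(\Wr W,\Wr U')$. There is a converse.

\begin{lem}\label{ext}
Let $\sigma=1$ or $-1$, and let $\kappa^-$ denote a diagram $\kappa$ without its first row or first column respectively. Suppose that $U$ has diagram $\kappa^-$, where $\kappa\neq\emptyset$, and ramification $(\eta^s)^-$ at each $z_s$, and that the other zeros $t$ of $\Wr U$ are simple. Let $Q$ be monic of degree $|\kappa|$, with order $|\eta^s|$ at each $z_s$. Suppose that, for some $U'$ as above, $Q\Wr U'$ is nonzero at each $t$ and \eqref{star} holds there with $Q$ in place of $\Wr W$.

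Then there is a unique $W\in\Omega^\kappa$ with deletion $U$ and Wronskian $Q$. It has ramification $\eta^s$ at $z_s$.
\end{lem}
\begin{proof}
By duality we may take $\sigma=1$. Let $e=\dim U$. We solve the Fuchsian equation $\Wr(U,f)=Q$ near each zero of $\Wr U$.

At $z_s$ there is a holomorphic solution of order $\eta^s_1+e$, because this number exceeds all vanishing orders of $U$. At $t$ the orders of $U$ are $0,\dots,e-2,e$. Thus $f\mapsto\Wr(U,f)$ sends germs of orders $e-1,e+1,e+2,\dots$ to germs of orders $0,2,3,\dots$. Its image is therefore a hyperplane $\{g:g'(t)=cg(t)\}$. Applying \eqref{star} to $U+\C f$ determines $c$, and the hypothesis says that $Q$ is in this hyperplane.

So all solutions are entire. By variation of constants they have polynomial growth, so they are polynomials, and they form one coset of $U$. Choose a solution $f$ whose degree is a gap of $U$. Comparing degrees gives $\deg f=\kappa_1+e$, and we take $W=U+\C f$.
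\end{proof}

Call $W\in X_\la$ \emph{regular} if $y_0y_1\cdots y_{m+n-1}$ has no multiple root and no root among $z_1,\dots,z_k$. For the even case of the next statement see \cite{MV1}, and for a related supersymmetric one see \cite{HMVY}.

\begin{prop}\label{bij}
Taking the roots of $y_a$ as the variables of colour $a$ gives a bijection from the regular points of $X_\la(\bm z)$ to the equivalence classes of regular solutions. In particular, regular solutions are isolated.
\end{prop}
\begin{proof}
We have $(\alpha_a,\alpha_a)=\sigma_a+\sigma_{a+1}$ and $(\alpha_{a-1},\alpha_a)=-\sigma_a$. By the formula for $\bar\mu^s$, equation \eqref{BAE} at a root of $y_a$ reads
\[
\sigma_a\frac{Q'_{a-1}}{Q_{a-1}}+\sigma_{a+1}\frac{Q'_{a+1}}{Q_{a+1}}=\frac{\sigma_a+\sigma_{a+1}}2\,\frac{Q_a''}{Q_a'}.
\]
This is \eqref{star} for $W^{[a-1]},W^{[a]},W^{[a+1]}$. Conversely, a regular solution determines the $Q_a$. Starting from a space with empty diagram, Lemma \ref{ext} then constructs the $W^{[a]}$ uniquely, by descending induction on $a$. The last claim holds because $X_\la(\bm z)$ is finite and regularity is an open condition.
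\end{proof}

\subsection{Bethe roots avoid the sites}
\begin{lem}\label{sites}
For generic $\bm z$ and all $W\in X_\la(\bm z)$, we have $y_a(z_s)\ne0$ for all $a\ge1$ and all $s$.
\end{lem}
\begin{proof}
Fix $s$ and put $\mu=\mu^s$. The pairs $(\bm z,W)$ form a finite cover of the space of $\bm z$, so the set of $\bm z$ where the claim fails is closed. It suffices to treat one $\bm z$. Take $z_s=0$ and all other $z_j<0$.

Let $\Delta_\kappa(W)=\det\big(f_i^{(\kappa_j+d-j)}(0)\big)$ be the Pl\"ucker coordinates. If $U$ is the row deletion of $W$, then $\Delta_\kappa(U)$ is a nonzero multiple of $\Delta_{(\la_1,\kappa)}(W)$, and dually for columns. Hence $y_a(0)\ne0$ if and only if $\Delta_\kappa(W)\ne0$, where $\kappa$ is obtained from $\la$ by replacing the part $\la^{[a]}$ with $\mu^{[a]}$. Note that $\mu\subset\kappa\subset\la$.

Write $\Wr W=\prod_{i=1}^{|\la|}(x+u_i)$, with $u_i=0$ for $i\in C=\{1,\dots,|\mu|\}$ and $u_i>0$ otherwise. For $|I|=|\eta|$, let $P^\eta_I$ be the orthogonal projector of $S^\la$ onto its $\eta$-isotypic component for the symmetric group $S_I$. By \cite[Theorem 1.3]{KP}, the operators
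\[
\beta^\eta=\sum_{I\supset C,\ |I|=|\eta|}P^\eta_I\prod_{i\notin I}u_i
\]
commute, and they have a common eigenvector $v_W$ whose eigenvalues are nonzero multiples of the $\Delta_\eta(W)$. As $\Delta_\mu(W)\neq0$, this vector lies in the image $E$ of $P^\mu_C$.

The kernel of $\beta^\kappa$ is $\mathcal K=\bigcap_{I\supset C}\ker P^\kappa_I$, whatever the positive $u_i$ are. So $\mathcal K$ is stable under all $\beta^\eta$ for all such $u_i$, and hence under each $P^\eta_I$ with $I\supset C$. It is then stable under the sum $T_I$ of the transpositions of $S_I$, for $I\supset C$. Linear combinations of these $T_I$ give the Jucys--Murphy elements of index greater than $|\mu|$, and also the transpositions $(ij)=T_{C\cup\{i,j\}}-T_{C\cup\{i\}}-T_{C\cup\{j\}}+T_C$ for $i,j\notin C$. Clearly $\mathcal K$ is stable under $S_C$ too.

By Young's seminormal form, $E$ is irreducible under these operators. It is not contained in $\mathcal K$, since some standard tableau of shape $\la$ passes through $\mu$ and $\kappa$. Thus $E\cap\mathcal K=0$ and $\Delta_\kappa(W)\ne0$.
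\end{proof}

\section{Results from moving the defining sites}\label{mainsec}
We use the following form of Liouville's theorem, which follows by passing to the normalization.

\begin{lem}\label{liou}
A rational function on an irreducible projective variety which is locally bounded outside a closed subset of codimension at least two is constant.\qed
\end{lem}

\subsection{Sending one site to infinity}
Let $\square$ be a removable box of $\la$, in row $b$, and let $W_0\in\Omega^{\la-\square}$. Each $W\in\overline\Omega{}^\la$ near $W_0$ has a unique basis $g_1,\dots,g_d$ whose coefficients in the degrees of $W_0$ form the identity matrix. This basis depends continuously on $W$. Since $\dim(W\cap\C[x]_{\le p_i})>d-i$, we have $\deg g_i\le p_i$. Thus $g_i$ is monic of degree $p_i$ for $i\ne b$, and
\[
g_b=\varepsilon x^{p_b}+x^{p_b-1}+\cdots .
\]
The equation $\varepsilon=0$ cuts out $\Omega^{\la-\square}$.

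\begin{lem}\label{escape}
Let $W\in\Omega^\la$ tend to $W_0$. Then $Q_a(W)\to Q_a(W_0)$ up to scalars. If $\square\notin\la^{[a]}$, all roots of $Q_a$ stay bounded. If $\square\in\la^{[a]}$, exactly one root is unbounded, and it is asymptotic to $-c_a/\varepsilon$. The constants satisfy $c_0>c_1>\dots>0$.
\end{lem}
\begin{proof}
We may assume $\la^{[a]}\ne\emptyset$. The second expression in \eqref{Wa} remains valid with the $g$'s in place of the $f$'s, and at $W_0$ it gives $W_0^{[a]}$. This proves the convergence. The degree of $Q_a$ drops, by one, exactly when $\square\in\la^{[a]}$.

In that case let $P$ be the set of degrees of $W^{[a]}$. The leading coefficient of a Wronskian of monomials is the Vandermonde determinant of their degrees. So the two top coefficients of $Q_a$ are in the ratio $\varepsilon:(c_a+O(\varepsilon))$, where
\[
c_a=\prod_{p\in P\setminus\{p_b\}}\frac{p_b-1-p}{p_b-p}>0.
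\]
A row deletion removes a factor greater than $1$, and a column deletion inserts a factor less than $1$.
\end{proof}

\subsection{Components of real Schubert intersections}
\begin{thm}\label{supp}
Let $z_0,\dots,z_k$ be distinct real points of $\PP^1$ and let $Z=\bigcap_{s=0}^k\Omega_{\mu^s}(z_s)$. Let $\kappa\supset\mu^0$, and suppose that $Z\cap\Omega_\kappa(z_0)$ is nonempty. Then every irreducible component of $Z$ contains an irreducible component of $Z\cap\Omega_\kappa(z_0)$.
\end{thm}
\begin{proof}
By induction we may assume $|\kappa/\mu^0|=1$, and by a real M\"obius transformation that $z_0=\infty$. Write $\Omega_{\mu^0}(\infty)=\overline\Omega{}^\la$ and $\Omega_\kappa(\infty)=\overline\Omega{}^{\la-\square}$, with $\square$ in row $b$.

First we show that each \emph{connected} component of $Z$ meets $\overline\Omega{}^{\la-\square}$. Let $\mathcal G=GL(\C[x]_{<K})^k$ and
\[
\mathcal Z=\{(\gamma,W)\in \mathcal G\times\overline\Omega{}^\la:\ W\in \gamma_s\Omega_{\mu^s}(z_s),\ 1\le s\le k\}.
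\]
This variety is irreducible, being a bundle over $\overline\Omega{}^\la$ with irreducible fibres. Let $\mathcal Z\to S\to \mathcal G$ be the Stein factorization, so that $S$ is irreducible and finite over $\mathcal G$. Let $\mathcal Z'\subset\mathcal Z$ be given by $W\in\overline\Omega{}^{\la-\square}$. Since $Z\cap\Omega_\kappa(z_0)$ is a nonempty proper intersection, the product of the corresponding Schubert classes is nonzero, and $\mathcal Z'$ maps onto $\mathcal G$. Its image in $S$ is closed and of full dimension, so it is all of $S$. The fibre over the identity gives the claim.

Now let $\dim Z=1$. Let $u:Z\to\PP^1$ be the one free root of the Wronskian. By Theorem \ref{known}, all points over the real circle are real and smooth. For $W\in Z\cap\Omega^\la$, let $h(W)$ be the coefficient of $x^{p_b-1}$ in a monic element of $W$ of degree $p_b$. It is bounded near the points of $\Omega^{\la-\square'}$ for $\square'\ne\square$. Near a point of $Z\cap\Omega^{\la-\square}$, the function $\varepsilon$ is a real local parameter, by Theorem \ref{known}(2). There $h=1/\varepsilon$, and $u\sim-c_0/\varepsilon$ with $c_0>0$, as in Lemma \ref{escape}.

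If an irreducible component $Y$ misses $\Omega^{\la-\square}$, then $h$ has no pole on $Y$ and is a real constant. If a component $Y'$ meets $\Omega^{\la-\square}$, then $h$ is nonconstant on $Y'$. Consider the part of the normalization of $Y'$ where $\operatorname{Im}u>0$. The harmonic function $\operatorname{Im}h$ tends to zero at its boundary, except at the poles of $h$, near which it is negative. By the maximum principle it is negative throughout. Likewise it is positive where $\operatorname{Im}u<0$.

A point of $Y\cap Y'$ would be singular, so $u$ would be non-real there, and $h$ would be both real and non-real. Hence the components missing $\Omega^{\la-\square}$ form a union of connected components of $Z$. By the first step there are none.

Finally, let $\dim Z=r>1$ and let $Y$ be a component. Impose ramification $(1)$ at $r-1$ further real points $u_j$. This cuts $Z$ down to a curve, which has a component inside $Y$. The curve meets $\Omega_\kappa(z_0)$, because the new conditions are hyperplane sections. So $Y\cap\Omega_\kappa(z_0)$ has a point whose Wronskian vanishes at all the $u_j$. As these are arbitrary, $\dim (Y\cap\Omega_\kappa(z_0))=r-1$.
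\end{proof}

In particular, for real $z_1,\dots,z_k$, the closure of each component of $X_\la$ contains a component of every nonempty $X_\nu$, $\nu\subset\la$.

\subsection{Simple spectrum of the quadratic Hamiltonians}
Call a row or column of $\la$ \emph{frozen} if it has the same length in $\la$ and in every $\nu\subset\la$ such that $V(\nu)$ occurs in $M$.

\begin{thm}\label{specthm}
Let $r\geq1$, and suppose that one of the following holds.
\begin{enumerate}[\upshape(a)]
\item The diagram $\la$ has an addable box such that no row above it and no column to the left of it is frozen.
\item Some $V(\nu)$ with $\nu\subset\la$ occurs in $M$ exactly once.
\end{enumerate}
Then for all distinct real $z_1,\dots,z_k$ and generic $z_{k+1},\dots,z_N$, the Hamiltonians $\HH_{k+1},\dots,\HH_N$ are diagonalizable on $\Ls$ with simple joint spectrum. Hence the same is true for generic $\bm z\in\C^N$.
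\end{thm}

For example, let $r=1$ and suppose that $\bar\la-\eps_a$ is the highest weight of a constituent of $M$ for each $a$. Then (a) holds for the box $(m+1,n+1)$, so $\HH_N$ alone has simple spectrum.

The proof uses two lemmas on pseudodifferential operators.

\begin{lem}\label{reg}
Let $W$ and $\widetilde W$ have the same dimension and the same Wronskian, with a simple zero at $u$. If $\rho_W(u)=\rho_{\widetilde W}(u)$, then all coefficients of $D_W^{-1}D_{\widetilde W}\in\C(x)((\partial^{-1}))$ are regular at $u$.
\end{lem}
\begin{proof}
Take $u=0$, and write $D,\widetilde D$ for the two operators. We have $D^{-1}=\sum_if_i\partial^{-1}g_i$, where the $f_i$ form a basis of $W$ and the $g_i$ form a basis of the kernel of the adjoint $D^*$. Hence
\[
D^{-1}\widetilde D=1+\sum_if_i\,\partial^{-1}(\widetilde D^*g_i).
\]
The coefficients of $D$ have at most simple poles at $0$. Write the coefficient of $\partial^{d-1}$, which depends only on the Wronskian, as $-1/x+b+O(x)$. The orders of $W$ are $0,\dots,d-2,d$, so those of $\ker D^*$ are $-1,1,2,\dots,d-1$. The coefficient of $x^{-d}$ in $D^*g=0$ shows that a solution of order $-1$ is proportional to $x^{-1}+b+\rho_W(0)+O(x)$.

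The same holds for $\widetilde D$. So each $g_i$ differs from an element of $\ker\widetilde D^*$ by $O(x^d)$, and $\widetilde D^*g_i$ is regular at $0$.
\end{proof}

Let $s$ be an indeterminate. Nonzero differential operators with rational coefficients act invertibly on $x^s\C(s)((x^{-1}))$, so their ratios act there too. For $W\in\Omega^\nu$ put $R_W=D_W\partial^{m-n-d}$. If $U'$ is a hyperplane in $U$, then $D_U=(\partial-\ln'(\Wr U/\Wr U'))D_{U'}$. Therefore
\[
R_W=A_1^{\sigma_1}\cdots A_{m+n}^{\sigma_{m+n}},\qquad A_a=\partial-\sigma_a\ln'(Q_{a-1}/Q_a).
\]
This is the operator introduced in \cite{HMVY}.

\begin{lem}\label{poles}
Let $\nu$ be a hook partition containing the rectangle with $m$ rows and $n$ columns. Let $W\ne\widetilde W$ be in $\Omega^\nu$. Then
\[
R_W^{-1}R_{\widetilde W}\,x^s=x^s\big(1+g(s)x^{-e}+O(x^{-e-1})\big)
\]
for some $e\ge1$ and some nonzero $g\in\C(s)$ vanishing at $\infty$. Each pole of $g$ is one of the numbers
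\begin{equation}\label{list}
\nu_i-i+m-n+e\quad(1\le i\le m),\qquad j-1-\nu'_j+m-n\quad(1\le j\le n).
\end{equation}
The first $m$ of these are positive and the last $n$ are negative.
\end{lem}
\begin{proof}
Take the bases \eqref{basis} with $x_0=0$. Let $e$ be the largest integer with $\tilde f_i-f_i=O(x^{p_i-e})$ at $\infty$ for all $i$. By \eqref{Wa}, $\widetilde Q_a/Q_a=1+O(x^{-e})$. So $\widetilde A_a-A_a=\gamma_ax^{-e-1}+\cdots$ for constants $\gamma_a$.

Put $\xi_a=\nu_i-i+m-n$ if step $a$ deletes row $i$, and $\xi_a=j-1-\nu'_j+m-n$ if it deletes column $j$. When $R_W$ acts on $x^s$, the factor $A_a^{\sigma_a}$ multiplies the leading coefficient by $(s-\xi_a)^{\sigma_a}$. Replacing the $A_a$ by the $\widetilde A_a$ one at a time gives the expansion, with
\[
g(s)=\sum_a\frac{\sigma_a\gamma_a}{s-\xi_a-e(1+\sigma_a)/2}\ \prod_{b>a}\Big(\frac{s-\xi_b}{s-e-\xi_b}\Big)^{\sigma_b}.
\]
This function vanishes at $\infty$ and has poles only in \eqref{list}.

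Suppose $g=0$. Then $(D_W-D_{\widetilde W})x^s=O(x^{s-d-e-1})$, and so $D_W(\tilde f_i-f_i)=O(x^{p_i-d-e-1})$ for all $i$. But for some $i$ the polynomial $\tilde f_i-f_i$ has degree exactly $p_i-e$, which is a gap. Its image under $D_W$ then has degree exactly $p_i-d-e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specthm}]
The conclusion is an open condition on $\bm z$. Fix real $z_1,\dots,z_k$ and suppose that it fails for all $z_{k+1},\dots,z_N$. Consider the pairs $W\ne\widetilde W$ in $X_\la$ with the same $y_0$, such that the roots of $y_0$ are simple and differ from $z_1,\dots,z_k$, and such that $\rho_W=\rho_{\widetilde W}$ at these roots. By Proposition \ref{eig}, this set has a component of dimension $r$. Let $T$ be its closure in $\Gr\times\Gr$. The first projection maps $T$ finitely onto the closure of a component of $X_\la$.

We claim that $D_W^{-1}D_{\widetilde W}$ is constant on $T$. On the part of $T$ in $X_\la\times X_\la$, each of its coefficients has the form $P(x)/Q_0(x)^j$, where $P$ is a polynomial whose coefficients are regular functions. By Lemma \ref{reg}, $P$ is divisible by the monic polynomial $y_0^j$. So for fixed $x\notin\{z_1,\dots,z_k\}$ the coefficient is a regular function on this part. It is also regular at every point of $T$ where the Wronskian does not vanish at $x$. At the remaining points the Wronskian has lost degree and has an extra root at $x$, so they form a set of codimension at least two. Lemma \ref{liou} proves the claim.

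The constant is not $1$, and it sends $x^s$ to $x^s(1+O(x^{-1}))$. Also $D_Wx^s=\prod_i(s-p_i)\,x^{s-d}+\cdots$. So at every point of $T$ the two spaces are distinct and have the same diagram. By Theorem \ref{supp}, $T$ meets $X_\nu\times X_\nu$ whenever $\nu\subset\la$ and $X_\nu\ne\emptyset$. In case (b) one such $X_\nu$ is a single point, a contradiction.

In case (a), the varieties $X_\nu$ and $T$ do not involve $m$ and $n$. We may therefore rename the addable box $(m+1,n+1)$. The operator $R_W^{-1}R_{\widetilde W}$ is constant on $T$, and hence so are $e$ and $g$ in Lemma \ref{poles}. Let $s_0$ be a pole of $g$. It is in the list \eqref{list} for $\la$.

Suppose that $s_0$ is the entry for row $i$. Let $\nu$ be $\la$ with the last box of row $i$ and the boxes below it removed. This is the largest subdiagram with a shorter row $i$. Since that row is not frozen, $X_\nu\ne\emptyset$. Since $\la_m>n$, the diagram $\nu$ still contains the rectangle. So $s_0$ is in the list for $\nu$. But in that list the entries for rows above $i$ are greater than $s_0$ and all the others are smaller, a contradiction. If $s_0$ is the entry for a column, remove the last box of that column and the boxes to its right, and argue in the same way.
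\end{proof}

\subsection{Completeness of the Bethe ansatz}
Let $\la^\circ$ consist of the boxes $(i,j)$ of $\la$ with $i,j\le m+n$.

\begin{thm}\label{compthm}
Fix any Dynkin diagram, and suppose that one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $r\ge|\la^\circ|$, and $V(\la)$ occurs in $M\otimes V(\la^\circ)\otimes V^{\otimes(r-|\la^\circ|)}$.
\item For some $\nu\subset\la$ such that $V(\nu)$ occurs in $M$, the Bethe ansatz is complete for $M$ at $\nu$.
\item $r\ge l_1\ge l_2\ge\dots\ge l_{m+n-1}$.
\end{enumerate}
Then for generic $\bm z$ the Bethe equations have exactly $\dim\Ls$ classes of regular solutions, and their Bethe vectors form an orthogonal basis of $\Ls$. In cases \textup{(i)} and \textup{(iii)} the quadratic Hamiltonians have simple joint spectrum on $\Ls$.
\end{thm}
\begin{proof}
In case (iii), let $\bar\nu=\sum_{s\le k}\bar\mu^s$. Then $V(\nu)$ occurs once in $M$, and its Bethe equations have no variables. The inequalities say that $\bar\la-\bar\nu$ has non-negative coordinates, that is, $\nu\subset\la$. So (iii) implies both (ii) and hypothesis (b) of Theorem \ref{specthm}.

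By Propositions \ref{indep} and \ref{bij}, it is enough to show that all points of $X_\la(\bm z)$ are regular for generic $\bm z$. Fix generic real $z_1,\dots,z_k$ and a component $Y$ of $X_\la$. By Lemma \ref{sites}, the product $\Pi=y_0y_1\cdots y_{m+n-1}$ is nonzero at $z_1,\dots,z_k$ for generic $W\in Y$. We must show that $\Pi$ generically has no multiple root.

Consider the monic greatest common divisor of $\Pi$ and $\Pi'$ over the function field of $Y$. Its roots are locally bounded on $Y$. They are also bounded near each point of $X_{\la-\square}$, because by Lemma \ref{escape} the unbounded roots of $\Pi$ are simple. The rest of the closure of $Y$ has codimension at least two. By Lemma \ref{liou}, the greatest common divisor has constant coefficients. It therefore suffices to exclude the following situation:
\begin{equation}\label{fixed}
\text{some fixed $x_0\in\C$ is a multiple root of $\Pi$ for all $W\in Y$.}
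\end{equation}

Assume (ii). By Theorem \ref{supp} and the convergence in Lemma \ref{escape}, property \eqref{fixed} passes from $Y$ to a component of $X_{\la-\square}$ whenever this set is nonempty. Removing the boxes of $\la/\nu$ one at a time, we reach a non-regular point of $X_\nu$. By Proposition \ref{bij}, there are then too few regular solutions for $M$ at $\nu$, contrary to (ii).

Assume (i). Under \eqref{fixed} we have $x_0\notin\{z_1,\dots,z_k\}$, and some $Q_a(x_0)$ vanishes identically on $Y$. Here $a\ge1$, since $y_0$ takes all values on $Y$. Suppose that the first $a$ steps delete $i$ rows and $j$ columns. Let $(i+\delta,j+\delta)$, $\delta\geq1$, be the last box of $\la$ on the diagonal through $(i+1,j+1)$, and let $\theta$ be the rectangle with this corner. Since $-m\le j-i\le n$ and $\la$ is a hook partition, $\theta\subset\la^\circ$. By (i), $V(\la)$ occurs in $M\otimes V(\theta)\otimes V^{\otimes(r-|\theta|)}$.

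Apply Theorem \ref{supp} at an extra real point $x$, with $\mu^0=\emptyset$ and $\kappa=\theta$. It shows that the closure $\overline Y$ meets $\Omega_\theta(x)$. This is a Zariski closed condition on $x$, so $\overline Y$ meets $\Omega_\theta(x_0)$. The intersection has dimension $r-|\theta|$, and its part outside $\Omega^\la$ has smaller dimension. Thus $Y\cap\Omega_\theta(x_0)$ is nonempty and has dimension $r-|\theta|$.

Using the basis \eqref{basis} centred at $x_0$, define
\[
C:Y\to\C^{|\theta|},\qquad W\mapsto(c_{gh})_{g\le i+\delta,\ h\le j+\delta}.
\]
Put $e=d-i+j$. We have $p_g\ge e$ exactly for $g\le i+\delta$, and $q_h<e$ exactly for $h\le j+\delta$. So the map $W\to\C[x]/(x-x_0)^e$ has kernel of dimension $i+\delta-\operatorname{rank}C(W)$. The condition $W\in\Omega_\theta(x_0)$ says that this kernel has dimension at least $i+\delta$. Hence $C^{-1}(0)=Y\cap\Omega_\theta(x_0)$. This fibre is nonempty and has codimension $|\theta|$, so $C$ is dominant.

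By \eqref{Wa}, $Q_a(x_0)$ is a nonzero multiple of the minor $\det(c_{gh})$ with $i<g\le i+\delta$ and $j<h\le j+\delta$. It cannot vanish identically on $Y$, and \eqref{fixed} is excluded.

It remains to check that (i) implies hypothesis (a) of Theorem \ref{specthm}. (If $r=0$ in case (i) or (iii), then $\dim\Ls=1$.) Choose an addable box $(p+1,q+1)$ of $\la$ with $p\le m$ and $q\le n$. By (i), there are a constituent $V(\nu)$ of $M$ and a diagram $\eta\supset\la^\circ$ such that the Schur function $s_\eta$ occurs in $s_{\la/\nu}$. Suppose that one of the first $p$ rows is frozen. Cutting $\la/\nu$ into its first $p$ rows and the columns of the remainder, we see that $s_\eta$ occurs in a product of $p-1$ complete and $q$ elementary symmetric functions. By the Pieri rules, $\eta$ does not contain $(p,q+1)$. But this box is in $\la^\circ$, a contradiction. The same argument applies to columns.
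\end{proof}

\begin{exmp}
Let $\theta$ be the largest hook partition in the square of side $m+n$, and let $r=|\theta|=m^2+mn+n^2$. For any $M$, every constituent $V(\la)$ of $M\otimes V(\theta)$ has $\la^\circ=\theta$. So the Bethe ansatz is complete and the spectrum is simple at all these weights.
\end{exmp}

\section{Limits of the results: some examples in low rank}\label{exsec}

\subsection{Tensor powers of other modules}
The case $\mu=(2,1)$ below extends the two-site example of \cite{MV3}.

\begin{prop}\label{counter}
Let $\mu$ be a partition with $|\mu|\ge2$. There are $m$, $n$ and a Dynkin diagram such that $\mu$ is a hook partition and, for all $N\ge3$ and all $\bm z$, the Bethe vectors of all solutions, regular or not, fail to span the singular vectors of $V(\mu)^{\otimes N}$. Unless $\mu$ is $(2)$, $(1,1)$ or $(2,1)$, the same holds for $V(\mu)^{\otimes N}\otimes V^{\otimes r}$ for every $r$.
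\end{prop}
\begin{proof}
We first treat the three special partitions. In each case we give a non-regular point of $X_\la(\bm z)$ for generic $\bm z$. Such a point then exists for all $\bm z$, since this is a closed condition. In each case every difference $t_i-t_j$ and $t_i-z_s$ appears in \eqref{BAE} with a nonzero numerator, so all solutions are regular. By Proposition \ref{bij} there are fewer than $\dim\Ls$ classes of solutions. Put $P=\prod_s(x-z_s)$.

Let $\mu=(2,1)$, for $\gl(3)$. Choose $t$ with $P'(t)=0$. Then $g=(x-t)\int P/(x-t)^2$ is a polynomial. The space $W=\langle(x-t)^2,(x-t)g,g^2\rangle$ has diagram $\la=(2N-2,N,2)$ and ramification $(2,1)$ at each $z_s$. It is not regular, because $y_2=(x-t)^2$.

Let $\mu=(2)$, for $\gl(2|1)$ with $(\sigma_1,\sigma_2,\sigma_3)=(-1,1,1)$. Take $\la=(N,3,1^{N-3})$, so that $(l_1,l_2)=(1,2)$. Choose $t$ with $P''(t)=0$. Then
\[
g=(x-t)^2\int\frac{P}{(x-t)^3}=-\tfrac12P(t)-P'(t)(x-t)+\cdots
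\]
is a polynomial of degree $N$. The space $U=\langle(x-t)^2,g\rangle$ has diagram $(N-1,2)$ and Wronskian $(x-t)P$. Since $g'/g=2P'/P$ at $t$, Lemma \ref{ext} applies with $\sigma=-1$, $Q=P^2$ and $U'=\C g$. It gives $W\in X_\la(\bm z)$ with $W^{[1]}=U$, and again $y_2=(x-t)^2$. Reversing all parities gives the case $\mu=(1,1)$.

Any other $\mu$ can be reduced to one of these three by deleting some first rows and columns. Indeed, we reach $(2)$ if some $\mu_i-\mu_{i+1}\ge2$, we reach $(1,1)$ if some $\mu'_j-\mu'_{j+1}\ge2$, and otherwise $\mu$ is a staircase and we reach $(2,1)$. Take a Dynkin diagram which makes these deletions first and ends with the diagram of rank two above. Put $l_a=0$ at all the new nodes. The Bethe equations and the singular weight space are then those of the subalgebra of rank two. Copies of $V$ change neither, since $\eps_1$ is orthogonal to the last two simple roots.
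\end{proof}

\subsection{Degenerate spectrum}
For $\gl(3)$, the module $V(3,2,1)$ occurs twice in $V(2,1)^{\otimes2}$, and the Hamiltonians are scalars on the corresponding singular vectors. Thus some defining site is needed in Theorem \ref{specthm}.

Some condition on $\la$ is needed too. Take $\gl(4)$, $M=V(2,2,1)^{\otimes2}$ and $\la=(4+r,3,2,1)$. The last three rows are frozen, $l_1=0$, and $\Ls$ is the same two-dimensional space. Every defining site is in the state $e_1$, and all $E^{(s)}_{1b}$ with $b>1$ annihilate $\Ls$. So all the quadratic Hamiltonians are scalars on $\Ls$, for every $r$ and every $\bm z$.

\begin{thebibliography}{HLPRS}
\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem[CCL]{CCL} B. Cao, W. K. Cheong and N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.
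\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Amer. Math. Soc., 2012.
\bibitem[CL]{CL} W. K. Cheong and N. Lam, \emph{The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz}, arXiv:2501.00401.
\bibitem[CLV]{CLV} D. Chernyak, S. Leurent and D. Volin, \emph{Completeness of Wronskian Bethe equations for rational $\gl_{m|n}$ spin chains}, arXiv:2004.02865.
\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.
\bibitem[HMVY]{HMVY} C. Huang, E. Mukhin, B. Vicedo and C. Young, \emph{The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators}, arXiv:1809.01279.
\bibitem[HLPRS]{HLPRS} A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy and N. Slavnov, \emph{Norm of Bethe vectors in models with $\gl(m|n)$ symmetry}, arXiv:1705.09219.
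\bibitem[KP]{KP} S. Karp and K. Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus}, arXiv:2309.04645.
\bibitem[Le]{Le} J. Levinson, \emph{One-dimensional Schubert problems with respect to osculating flags}, arXiv:1504.06542.
\bibitem[Lu]{Lu} K. Lu, \emph{Completeness of Bethe ansatz for Gaudin models associated with $\gl(1|1)$}, arXiv:2202.08162.
\bibitem[MaV]{MaV} C. Marboe and D. Volin, \emph{Fast analytic solver of rational Bethe equations}, J. Phys. A 50 (2017), 204002.
\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. 22 (2009), 909--940.
\bibitem[MV1]{MV1} E. Mukhin and A. Varchenko, \emph{Critical points of master functions and flag varieties}, arXiv:math/0209017.
\bibitem[MV2]{MV2} E. Mukhin and A. Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, arXiv:math/0402349.
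\bibitem[MV3]{MV3} E. Mukhin and A. Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to Gaudin Bethe Ansatz Conjecture}, arXiv:math/0501144.
\bibitem[MVY]{MVY} E. Mukhin, B. Vicedo and C. Young, \emph{Gaudin models for $\gl(m|n)$}, arXiv:1404.3526.
\bibitem[ScV]{ScV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003), 621--645.
\bibitem[V1]{V1} A. Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, arXiv:math/0408001.
\bibitem[V2]{V2} A. Varchenko, \emph{Quantum integrable model of an arrangement of hyperplanes}, SIGMA 7 (2011), 032.
\end{thebibliography}

\end{document}
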